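\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ac}{\circlearrowright}
\newcommand{\Sc}{\mathrm{S}^1}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Entropy and the non-wandering set on the circle]{The entropy of a group action on the circle is carried by the non-wandering set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that restricting a finitely generated group of circle homeomorphisms to its non-wandering set never changes the entropy. This removes both the smoothness and the algebraic hypotheses from two theorems of Jorquera. For a smaller, local version of the non-wandering set, we prove the same equality in class $C^1$ and show that it fails in the Lipschitz class.
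\end{abstract}

\maketitle

\section{Introduction}

Consider a group $G$ of homeomorphisms of a compact metric space $(X,dist)$, with a finite generating set $\Gamma$ which we always take to be symmetric. Write $\|g\|$ for the word length of $g\in G$ and $B(n)$ for the set of elements of length at most $n$. The \emph{growth} of $G$ is
$$gr_\Gamma(G)=\lim_{n\to\infty}\frac{\log \#B(n)}{n}=\inf_{n\geq1}\frac{\log \#B(n)}{n}.$$
A subset of $X$ is \emph{$(n,\eps)$-separated} if any two distinct points $x,y$ in it satisfy $dist(g(x),g(y))\geq\eps$ for some $g\in B(n)$. For a closed invariant set $\Lambda\subset X$, let $s_\Lambda(n,\eps)$ be the largest size of an $(n,\eps)$-separated subset of $\Lambda$. Following Ghys, Langevin and Walczak \cite{GLW}, the \emph{entropy} of the action on $\Lambda$ is
$$h_\Gamma(G\ac\Lambda)=\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\frac{\log s_\Lambda(n,\eps)}{n}.$$
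By convention it is zero if $\Lambda$ is empty. A point is \emph{wandering} if it has a neighborhood $U$ such that $g(U)\cap U=\emptyset$ for all $g\neq id$ in $G$. The remaining points form the \emph{non-wandering set} $\Omega$, which is closed and invariant.

The entropy of a single homeomorphism is carried by its non-wandering set. Jorquera \cite{J} asked whether the same is true for groups.

\medskip
\noindent{\bf Question.} Does one have $h_\Gamma(G\ac X)=h_\Gamma(G\ac\Omega)$?
\medskip

He obtained an affirmative answer for orientation preserving actions on the circle in two cases. The first is that of $C^2$ (or $C^{1+bv}$) diffeomorphisms. The second is that of groups of homeomorphisms in which every element $f$ of infinite order satisfies $n\leq q(\|f^n\|)$ for some non-decreasing function $q$ of sub-exponential growth. We know of no later improvement of these results. Our main theorem settles the question on the circle completely.

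\begin{thmA}
Let $G$ be any finitely generated subgroup of $\mathrm{Homeo}(\Sc)$ and $\Gamma$ any finite symmetric generating set. Then
$$h_\Gamma(G\ac\Sc)=h_\Gamma(G\ac\Omega).$$
If $\Omega\neq\Sc$, both sides are equal to $gr_\Gamma(G)$.
\end{thmA}

The statement is specific to dimension one: an elementary example shows that it fails on the two-dimensional sphere (Remark \ref{sphere}).

The stabilizer of a component of $\Sc\setminus\Omega$ has a cyclic subgroup $Z$ of index at most two. Both hypotheses in \cite{J} serve to ensure that $B(n)$ contains only sub-exponentially many elements of $Z$. We make no attempt to bound this number. Instead we show that, however distorted $Z$ may be, its cosets grow as fast as the group.

\begin{thmB}
Let $G$ and $\Gamma$ be as in Theorem A. Let $u\in G$ be an orientation preserving element having a fixed point, and let $Z=\langle u\rangle$. Then
$$\lim_{n\to\infty}\frac{\log\#\{gZ:\ g\in B(n)\}}{n}=gr_\Gamma(G).$$
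\end{thmB}

Every countable left-orderable group embeds in $\mathrm{Homeo}_+(\mathbb{R})$ (see \cite{Gh}), so Theorem B applies to \emph{every cyclic subgroup of every finitely generated left-orderable group}. It does not extend to subgroups isomorphic to $\mathbb{Z}^2$ (Remark \ref{rank2}). Equalities of this kind are known for quasi-convex subgroups of infinite index under negative curvature assumptions; see \cite{Le}, and see \cite{DY} for subgroups whose cosets grow strictly more slowly. No such geometry is available here. We use instead that if the cosets of $Z$ grew too slowly, then finitely many conjugates of $u$ would control all the others. These conjugates provide coordinates in which $G$ acts by quasi-isometries, and this makes up for the lack of derivatives.

Regularity does matter for a natural variant of the question. In the definition of $\Omega$, a nontrivial element which is the identity near $x$ makes $x$ non-wandering. From the point of view of pseudo-groups and foliations, such an element should be ignored. Let $\Omega_0$ be the complement of the set of points having a neighborhood $U$ such that, for $g\in G$,
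$$g(U)\cap U\neq\emptyset\quad\Longrightarrow\quad g|_U=id.$$
This is a closed invariant subset of $\Omega$, and it can be much smaller than $\Omega$.

\begin{thmC}
If $G$ is a finitely generated subgroup of $\mathrm{Diff}^1_+(\Sc)$, then for every finite symmetric generating set $\Gamma$,
$$h_\Gamma(G\ac\Sc)=h_\Gamma(G\ac\Omega_0).$$
On the other hand, there is a group generated by two orientation preserving bi-Lipschitz circle homeomorphisms for which $h_\Gamma(G\ac\Omega_0)=0<h_\Gamma(G\ac\Sc)$.
\end{thmC}

After recalling some tools in \S\ref{background}, we reduce Theorem A to Theorem B in \S\ref{preparation}. Theorem B is proved in \S\ref{continuous} and Theorem C in \S\ref{smooth}.

\section{Background}\label{background}

The circle has total length $1$, and $|A|$ is the length of an arc $A$. We call $A$ \emph{$(n,\eps)$-long} if $|g(A)|\geq\eps$ for some $g\in B(n)$. An $(n,\eps)$-separated set with at least two points cuts the circle into $(n,\eps)$-long arcs, and a given $g$ can stretch at most $1/\eps$ of them to length $\eps$ or more. For $\eps\leq1$ this gives the well-known bounds (see \cite[\S2]{J})
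\begin{equation}\label{upper}
s_{\Sc}(n,\eps)\leq\frac{\#B(n)}{\eps},\qquad h_\Gamma(G\ac\Sc)\leq gr_\Gamma(G).
\end{equation}

We will use the Shannon entropy $\HH$ of random variables taking finitely many values, with its standard properties \cite{CT}. In particular, if $V$ is a function of $V_1$ and also a function of $V_2$, then
\begin{equation}\label{submod}
\HH(V_1,V_2)+\HH(V)\leq\HH(V_1)+\HH(V_2).
\end{equation}
This is the inequality $\HH(V_1,V_2\mid V)\leq\HH(V_1\mid V)+\HH(V_2\mid V)$. We also need two classical results of ergodic theory.

\smallskip
\noindent -- A nonempty subshift over a finite alphabet carries an ergodic invariant probability measure whose entropy equals the topological entropy \cite[Chapter 8]{W}. The Shannon entropy of $n$ consecutive coordinates is then at least $n$ times this number.

\smallskip
\noindent -- (Kingman \cite{K}.) Let $\sigma$ be an ergodic transformation of a probability space, and let $\varphi_n$ be integrable functions with $\varphi_{n+m}\leq\varphi_n+\varphi_m\circ\sigma^n$. If $\lambda=\inf_n\EE(\varphi_n)/n$ is finite, then $\varphi_n/n\to\lambda$ in $L^1$.

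\smallskip
The first of these allows us to realize the growth by a stationary process. The argument is standard, and we include it for completeness.

\begin{lem}\label{process}
If $G$ is infinite, there is an ergodic stationary process $(\gamma_j)_{j\in\mathbb{Z}}$ with values in $\Gamma$ such that the products $w_n=\gamma_n\cdots\gamma_1$ satisfy $\HH(w_n)\geq n\,gr_\Gamma(G)$ for all $n\geq1$.
\end{lem}

\begin{proof}
Order $\Gamma$, and let the word $(\gamma_1,\ldots,\gamma_n)$ represent $\gamma_n\cdots\gamma_1$. Call a word \emph{normal} if it is lexicographically first among the shortest words representing the same element. Normal words are in bijection with $G$, and their subwords are normal. The bi-infinite sequences all of whose finite subwords are normal form a subshift $\Sigma$, which is nonempty by compactness. Let $\Sigma_m$ be the set of words of length $m$ occurring in $\Sigma$.

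Fix $m$. Again by compactness, there is $M$ such that every subword of length $m$ of a normal word, lying at distance at least $M$ from both ends, belongs to $\Sigma_m$. So there are at most $(\#\Gamma)^{2M+m}(\#\Sigma_m)^{n/m}$ normal words of length $n$, and $gr_\Gamma(G)\leq\frac1m\log\#\Sigma_m$. Hence the topological entropy of $\Sigma$ is at least $gr_\Gamma(G)$. Take the coordinate process of an ergodic measure of maximal entropy. Since $w_n$ determines the normal word $(\gamma_1,\ldots,\gamma_n)$, we get $\HH(w_n)=\HH(\gamma_1,\ldots,\gamma_n)\geq n\,gr_\Gamma(G)$.
\end{proof}

\section{Preparation for the proofs}\label{preparation}

Two facts follow at once from the definition of $\Omega_0$. First, every point outside $\Omega_0$ has a neighborhood meeting each orbit at most once. Second, an element fixing such a point is the identity near it. If $\Omega_0$ is empty, orbits are therefore finite and the action is free, so $G$ is finite.

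For finite groups the three equalities to be proved are trivial. From now on $G$ is infinite, and so $\emptyset\neq\Omega_0\subset\Omega$. The components of the complement of a nonempty closed set $\Lambda\subset\Sc$ will be called the \emph{gaps} of $\Lambda$. The next two lemmas are variants of arguments in \cite{J}.

\begin{lem}\label{stab}
Let $I$ be a gap of $\Omega$ or of $\Omega_0$, and let $G_I^+$ be the group of orientation preserving $g\in G$ with $g(I)=I$. The restrictions to $I$ of the elements of $G_I^+$ form a group which is either trivial or generated by a map without fixed points in $I$. If $I$ is a gap of $\Omega$, then $G_I^+$ itself is trivial or infinite cyclic.
\end{lem}

\begin{proof}
In both cases $I$ is disjoint from $\Omega_0$. The set of fixed points in $I$ of an element of $G_I^+$ is thus open and closed in $I$, so the group of restrictions acts freely. Suppose this group is nontrivial and take $x\in I$. The orbit $G_I^+(x)$ does not accumulate in $I$, so it has a first point $u(x)$ to the right of $x$, with $u\in G_I^+$. The images of $[x,u(x))$ under the powers of $u$ cover $I$. Given $g\in G_I^+$, some $u^{-r}g(x)$ therefore lies in $[x,u(x))$. This point must be $x$, and so $g|_I=u^r|_I$. If $I$ is a gap of $\Omega$, only the identity fixes a point of $I$, so restriction to $I$ is injective.
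\end{proof}

Fix $0<\eps_0\leq1/2$ such that every element of $\Gamma$ sends arcs of length less than $\eps_0$ to arcs of length at most $1/2$.

\begin{lem}\label{sep}
Let $0<\eps\leq\eps_0$. If the two arcs bounded by distinct points $x,y$ are both $(n,\eps)$-long, then $\{x,y\}$ is $(n,\eps)$-separated. Consequently, a nonempty closed invariant set $\Lambda$ has at most $s_\Lambda(n,\eps)$ gaps which are $(n,\eps)$-long.
\end{lem}

\begin{proof}
Let $A$ be an arc bounded by $x,y$ with $|A|\leq1/2$, and let $g\in B(n)$ have minimal length subject to $|g(A)|\geq\eps$. Either $g=id$, or $g=\gamma f$ with $\gamma\in\Gamma$ and $|f(A)|<\eps$. In both cases $|g(A)|\leq1/2$, so $dist(g(x),g(y))=|g(A)|\geq\eps$.

For the second claim, consider the initial endpoints of the $(n,\eps)$-long gaps. They are distinct points of $\Lambda$. If $x\neq y$ are two of them, the positively oriented arc from $x$ to $y$ contains the gap starting at $x$, and the other arc contains the gap starting at $y$. So these points form an $(n,\eps)$-separated set.
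\end{proof}

For a subgroup $K$ of $G$ put
$$v_K(n)=\#\{gK:\ g\in B(n)\}=\#\{Kg:\ g\in B(n)\}.$$
The two counts agree because $B(n)$ is symmetric. For $f\in G$, the bijection $fKf^{-1}g\mapsto Kf^{-1}g$ shows that
\begin{equation}\label{conj}
v_{fKf^{-1}}(n)\leq v_K(n+\|f\|)\leq \#B(\|f\|)\cdot v_K(n).
\end{equation}

\begin{proof}[Proof of Theorem A, assuming Theorem B]
We may suppose that $\Omega$ has a gap $I$. By Lemma \ref{stab}, $Z=G_I^+$ is generated by one element (possibly the identity), which preserves orientation and fixes the endpoints of $I$. Since $Z$ has index at most two in the stabilizer of $I$, there are at least $v_Z(n)/2$ distinct gaps $g(I)$ with $g\in B(n)$. For $\eps\leq\min\{\eps_0,|I|\}$ they are all $(n,\eps)$-long, so $s_\Omega(n,\eps)\geq v_Z(n)/2$ by Lemma \ref{sep}. Theorem B and (\ref{upper}) now give
\[
gr_\Gamma(G)\leq h_\Gamma(G\ac\Omega)\leq h_\Gamma(G\ac\Sc)\leq gr_\Gamma(G).\qedhere
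\]
\end{proof}

\begin{rem}\label{sphere}
The free group of rank two acts freely and properly discontinuously on the plane, viewed as the universal cover of a punctured torus. Adding a point at infinity gives an action on $\mathrm{S}^2$ with $\Omega=\{\infty\}$. Let $x\neq\infty$, and let $\eps>0$ be the distance from $x$ to the rest of its orbit. The points $g^{-1}(x)$, $g\in B(n)$, are $(n,\eps)$-separated. For the standard generators, the entropy is thus at least $\log3$ on $\mathrm{S}^2$, while it is zero on $\Omega$.
\end{rem}

\section{The proof in the continuous case}\label{continuous}

In this section we prove Theorem B. Put $\alpha=gr_\Gamma(G)$ and suppose that the theorem fails. As $v_Z(n)\leq\#B(n)$, there is then $\delta>0$ such that
\begin{equation}\label{hyp}
v_Z(n)\leq e^{(\alpha-\delta)n}\quad\text{for infinitely many }n.
\end{equation}
In particular $u\neq id$, and so $u$ has infinite order. We keep assumption (\ref{hyp}) until we reach a contradiction. Its first consequence is purely algebraic.

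\begin{lem}\label{finite}
There are conjugates $u_1,\ldots,u_p$ of $u$ in $G$ such that every conjugate of $u$ has a nontrivial power in $K=\langle u_1,\ldots,u_p\rangle$.
\end{lem}

\begin{proof}
If not, we can choose inductively conjugates $Z_1,Z_2,\ldots$ of $Z$ such that $Z_{j+1}\cap K_j=\{id\}$ for all $j\geq0$, where $K_0=\{id\}$ and $K_j=\langle Z_1,\ldots,Z_j\rangle$. Take $n$ as in (\ref{hyp}), and let $g$ be uniformly distributed in $B(n)$, so that $\HH(g)=\log\#B(n)\geq\alpha n$. The cosets $K_jg$ and $Z_{j+1}g$ together determine $g$, and each of them determines $K_{j+1}g$. By (\ref{submod}), (\ref{conj}) and (\ref{hyp}),
$$\HH(K_{j+1}g)\leq\HH(K_jg)+\HH(Z_{j+1}g)-\HH(g)\leq\HH(K_jg)-\delta n+c_j,$$
where $c_j$ does not depend on $n$. Hence
$$0\leq\HH(K_jg)\leq\log\#B(n)-j\delta n+c_0+\cdots+c_{j-1}.$$
Dividing by $n$ and letting $n\to\infty$ along the integers in (\ref{hyp}), we find $j\delta\leq\alpha$ for every $j$, which is absurd.
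\end{proof}

Fix such elements $u_i$ and write $Z_i=\langle u_i\rangle$. By (\ref{conj}), there is a constant $C$ with
\begin{equation}\label{sum}
\sum_{i=1}^p v_{Z_i}(n)\leq C\,v_Z(n)\quad\text{for all }n.
\end{equation}
Let $N$ be the normal closure of $u$ in $G$, and let $F$ be the set of points fixed by all of $N$. This set is closed, $G$-invariant and different from $\Sc$. A conjugate of $u$ preserves orientation and has a fixed point, so it has the same fixed points as each of its nontrivial powers. By Lemma \ref{finite}, $F$ is therefore the set of common fixed points of $u_1,\ldots,u_p$.

Say that a set $D$ is \emph{$Z_i$-wandering} if its images under the elements of $Z_i$ are pairwise disjoint. For such a set and any point $z$,
\begin{equation}\label{inj}
\begin{aligned}
&g\mapsto Z_ig\ \text{ is injective on }\ \{g\in G:\ g(z)\in D\},\\
&g\mapsto gZ_i\ \text{ is injective on }\ \{g\in G:\ g^{-1}(z)\in D\}.
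\end{aligned}
\end{equation}

Every point moved by $u_i$ has a $Z_i$-wandering neighborhood. If $F$ were empty, finitely many such neighborhoods would cover the circle. By (\ref{inj}) and (\ref{sum}), $\#B(n)$ would then be at most a constant times $v_Z(n)$, contrary to (\ref{hyp}). So $F$ is nonempty.

The group $G$ permutes the gaps of $F$, and $N$ acts on each gap by increasing homeomorphisms. On each gap, the formula
$$T(x)=\max\{u_1(x),u_1^{-1}(x),\ldots,u_p(x),u_p^{-1}(x)\}$$
defines an increasing homeomorphism with $T(x)>x$ everywhere. We can thus identify the gap with $\mathbb{R}$, preserving orientation, so that $T(x)=x+1$. With these coordinates, the gaps of $F$ will be called \emph{lines}, and the intervals $[j,j+1)$, $j\in\mathbb{Z}$, will be called \emph{cells}. For the rest of the proof, lengths and differences $|x-y|$ of points on a common line refer to these coordinates.

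\begin{lem}\label{coord}
The following properties hold, with constants independent of the line.
\begin{enumerate}
\item[(i)] Every cell is $Z_i$-wandering for some $i$.
\item[(ii)] Every $f\in N$ has bounded displacement, that is, $\sup_{x\notin F}|f(x)-x|<\infty$.
\item[(iii)] For every $g\in G$ there is $c$ such that $|g(x)-g(y)|\leq c\,(|x-y|+1)$ whenever $x,y$ lie on a common line.
\end{enumerate}
\end{lem}

\begin{proof}
Every cell has the form $[x,u_i^{\pm1}(x))$ for some $i$ and some sign, which gives (i).

Since $u_i^{\pm1}(x)\leq x+1$ for all $x$ and both signs, we have $|u_i(x)-x|\leq1$. So all elements of $K$ have bounded displacement. If $f$ is a conjugate of $u$, then $f^r\in K$ for some $r\geq1$, and $f(x)$ lies between $x$ and $f^r(x)$. Thus $f$ has bounded displacement too. These conjugates generate $N$, which proves (ii).

Finally, let $c$ bound the displacements of the elements $gu_i^{\pm1}g^{-1}$ of $N$. For each $x$, one of them sends $g(x)$ to $g(x+1)$. Hence $|g(x+1)-g(x)|\leq c$, and (iii) follows because $g$ is monotone on each line.
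\end{proof}

For $g\in G$, let $\kappa(g)$ be the infimum of the numbers $a>0$ for which there exists $b$ such that
$$|g(x)-g(y)|\leq a|x-y|+b\quad\text{for all }x,y\text{ lying on a common line}.$$
By Lemma \ref{coord}, $\kappa$ is finite, and it equals $1$ on $N$. Clearly $\kappa(fg)\leq\kappa(f)\kappa(g)$. It follows that $\kappa(g)$ depends only on the coset $Ng$, and that $\kappa(g)\kappa(g^{-1})\geq1$. In particular $\kappa(g)>0$, and $|\log\kappa(g)|$ is at most a constant times $\|g\|$.

We refer to the $2p$ maps $g\mapsto Z_ig$ and $g\mapsto gZ_i$ as the \emph{coset maps}. The next lemma is the geometric heart of the proof. It uses cosets on one side when $\kappa\leq1$ and on the other side when $\kappa>1$.

\begin{lem}\label{key}
Let $f\in G$ and $W\geq\max\{1,\kappa(f)\}$. Let $\mathcal{A}$ be a subset of $Nf$ such that $|g(x)-f(x)|\leq W$ for all $g\in\mathcal{A}$ and all $x\notin F$. Then $\mathcal{A}$ can be partitioned into at most
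$$\frac{5W}{\max\{1,\kappa(f)\}}$$
pieces, on each of which one of the coset maps is injective.
\end{lem}

\begin{proof}
Suppose first that $\kappa(f)\leq1$, and take any $z\notin F$. The points $g(z)$, $g\in\mathcal{A}$, lie in an interval of length $2W$, which meets at most $2W+2\leq5W$ cells. Partition $\mathcal{A}$ according to the cell containing $g(z)$, and apply Lemma \ref{coord}(i) and (\ref{inj}).

Suppose now that $\kappa(f)>1$, and put $\ell=3W/\kappa(f)$. If $f$ sent every closed interval of length $\ell$ to an interval of length at most $2W$, we would have $|f(x)-f(y)|\leq2W(|x-y|/\ell+1)$ on every line. This would give $\kappa(f)\leq2W/\ell=\frac23\kappa(f)$, which is impossible. So there is a closed interval $P$ of length $\ell$ such that $f(P)$ has length greater than $2W$. Let $z$ be the midpoint of $f(P)$. For $g\in\mathcal{A}$, the endpoints of $g(P)$ are within $W$ of those of $f(P)$, so $z\in g(P)$. Thus all the points $g^{-1}(z)$ lie in $P$, which meets at most $\ell+2\leq5W/\kappa(f)$ cells. Partition $\mathcal{A}$ according to the cell containing $g^{-1}(z)$, and conclude as before.
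\end{proof}

\begin{proof}[Proof of Theorem B]
Let $w_n=\gamma_n\cdots\gamma_1$ be given by Lemma \ref{process}. Since $N$ is normal and the process is stationary, the sequence $\HH(Nw_n)$ is subadditive. Kingman's theorem applies to $\varphi_n=\log\kappa(w_n)$. So there are real numbers $\eta$ and $\lambda$ such that $\HH(Nw_n)/n\to\eta$, such that $\frac1n\log\kappa(w_n)\to\lambda$ in $L^1$, and such that
\begin{equation}\label{inf}
\HH(Nw_n)\geq\eta n,\qquad \EE\log\kappa(w_n)\geq\lambda n\qquad\text{for all }n.
\end{equation}
Put $\theta=\delta/3$, and fix $m$ so large that
\begin{equation}\label{block}
\HH(Nw_m)\leq(\eta+\theta)m,\qquad \EE\,\big|\log(2\kappa(w_m))-\lambda m\big|\leq\theta m.
\end{equation}
As $B(m)$ is finite, Lemma \ref{coord}(ii) and the definition of $\kappa$ provide $R\geq1$ such that
\begin{equation}\label{step}
|g(y)-f(x)|\leq2\kappa(f)\,|y-x|+R
\end{equation}
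whenever $f,g\in B(m)$ satisfy $Nf=Ng$ and $x,y$ lie on a common line.

Let $n=km$. Write $w_n=f_k\cdots f_1$, where the blocks $f_j=\gamma_{jm}\cdots\gamma_{(j-1)m+1}$ all have the same law as $w_m$, and put
$$Y=(Nf_1,\ldots,Nf_k).$$
Since $Y$ determines $Nw_n$, inequalities (\ref{inf}) and (\ref{block}) give
\begin{equation}\label{HY}
\HH(Y\mid Nw_n)=\HH(Y)-\HH(Nw_n)\leq k(\eta+\theta)m-\eta n=\theta n.
\end{equation}
Next, define
$$a_j=2\kappa(f_j),\qquad W=R\sum_{i=0}^{k}\ \prod_{j=i+1}^{k}a_j.$$
Both $W$ and $\kappa(w_n)$ are functions of $Y$. The terms $i=k$ and $i=0$ show that $W\geq\max\{1,\kappa(w_n)\}$. With $\lambda^+=\max\{0,\lambda\}$, the logarithm of each product in the sum is at most $\lambda^+n+\sum_{j=1}^k|\log a_j-\lambda m|$. By (\ref{block}) and (\ref{inf}), therefore,
\begin{equation}\label{EW}
\begin{aligned}
\EE\log W&\leq\log\big(R(k+1)\big)+(\lambda^++\theta)n,\\
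\EE\log\max\{1,\kappa(w_n)\}&\geq\lambda^+n.
\end{aligned}
\end{equation}

For each value $y$ of $Y$, let $\mathcal{A}_y$ be the set of all products $g_k\cdots g_1$ with $g_j\in B(m)$ and $(Ng_1,\ldots,Ng_k)=y$. It is contained in a single coset of $N$. Applying (\ref{step}) $k$ times shows that any two of its elements differ, at every point outside $F$, by at most the value of $W$ corresponding to $y$. So Lemma \ref{key} applies to $\mathcal{A}_y$, with any of its elements as $f$. For each $y$, fix a partition given by the lemma, number its pieces, and attach to each piece a coset map which is injective on it.

Let $Q$ be the number of the piece of $\mathcal{A}_Y$ containing $w_n$. By Lemma \ref{key} and (\ref{EW}),
\begin{equation}\label{HQ}
\HH(Q\mid Y)\leq\EE\log\frac{5W}{\max\{1,\kappa(w_n)\}}\leq\theta n+\log\big(5R(k+1)\big).
\end{equation}
Let $V$ be the pair consisting of the coset map attached to that piece and its value at $w_n$. By (\ref{sum}), $V$ takes at most $2Cv_Z(n)$ values. Since $N$ is normal and contains every $Z_i$, the variable $V$ determines $Nw_n$, so $\HH(Y\mid V)\leq\theta n$ by (\ref{HY}). By construction, $(V,Y,Q)$ determines $w_n$. Using Lemma \ref{process} and (\ref{HQ}), we obtain
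\begin{align*}
\alpha n\leq\HH(w_n)&\leq\HH(V)+\HH(Y\mid V)+\HH(Q\mid Y)\\
&\leq\log v_Z(n)+2\theta n+\log\big(10\,CR(k+1)\big).
\end{align*}
This holds for all multiples $n=km$ of $m$, with $C$ and $R$ independent of $k$. As $v_Z$ is non-decreasing,
$$\liminf_{n\to\infty}\frac{\log v_Z(n)}{n}\geq\alpha-2\theta>\alpha-\delta.$$
This contradicts (\ref{hyp}). Theorem B is proved, and with it Theorem A.
\end{proof}

\begin{rem}\label{rank2}
Let $\Gamma$ consist of the four affine maps $(x,y)\mapsto(2x+e_1,\,y/2+e_2)$, with $e_1,e_2\in\{0,1\}$, and their inverses. The group they generate is an extension of a group of translations by $\mathbb{Z}$, hence is left-orderable. The four maps generate a free semigroup, so the growth is at least $\log4$. The group contains the integer translations $\mathbb{Z}^2$. Every element of $B(n)$ has linear part $\mathrm{diag}(2^j,2^{-j})$ with $|j|\leq n$, and translation part in $2^{-a}\mathbb{Z}\times2^{-b}\mathbb{Z}$ for some integers $a,b\geq0$ with $a+b=n$. Therefore $v_{\mathbb{Z}^2}(n)\leq(2n+1)(n+1)2^n$. So $Z$ cannot be replaced by an abelian subgroup of rank two in Theorem B.
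\end{rem}

\section{The proof for the local non-wandering set}\label{smooth}

Suppose that $G\subset\mathrm{Diff}^1_+(\Sc)$; lengths are again measured on the circle. For an arc $A$ and $g\in G$, put
$$\Delta(g,A)=\sup_{x,y\in A}\log\frac{g'(x)}{g'(y)}.$$
The chain rule gives $\Delta(fg,A)\leq\Delta(f,g(A))+\Delta(g,A)$. For a gap $I$ of $\Omega_0$, let
$$r_I(n)=\#\{g|_I:\ g\in B(n),\ g(I)=I\}.$$
In class $C^2$, the corresponding count is bounded in \cite{J} by means of the total variation of $\log g'$. In class $C^1$ we combine uniform continuity of the derivatives with the commutativity provided by Lemma \ref{stab}.

\begin{lem}\label{C1}
For every gap $I$ of $\Omega_0$, one has $\frac1n\log r_I(n)\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{stab}, we may assume that the restrictions to $I$ are the powers of a map $u:I\to I$ without fixed points. Fix $\theta>0$. Choose $0<\tau\leq|I|$ such that $\Delta(\gamma,A)\leq\theta$ for all $\gamma\in\Gamma$ and all arcs $A$ with $|A|<\tau$. Let $\mathcal{F}$ be the finite family of gaps in the orbit of $I$ having length at least $\tau$. For each $J\in\mathcal{F}$ fix $c_J\in G$ with $c_J(I)=J$, taking $c_I=id$.

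Let $g=\gamma_l\cdots\gamma_1$ preserve $I$, where $\gamma_t\in\Gamma$ and $l\leq n$. Let $0=t_0<\cdots<t_q=l$ be the times $t$ at which $\gamma_t\cdots\gamma_1(I)$ belongs to $\mathcal{F}$, and let $J_0,\ldots,J_q$ be the corresponding gaps. Then $g=e_q\cdots e_1$, where each
$$e_j=c_{J_j}^{-1}\,\gamma_{t_j}\cdots\gamma_{t_{j-1}+1}\,c_{J_{j-1}}$$
preserves $I$. In this expression, all the letters $\gamma_t$ except $\gamma_{t_{j-1}+1}$ are applied to gaps shorter than $\tau$. Hence
$$\Delta(e_j,I)\leq\theta\,(t_j-t_{j-1})+c,$$
with $c$ independent of $g$, $j$ and $n$.

The factors with $t_j-t_{j-1}\leq c/\theta$ range over a fixed finite subset of $G$. So there is $M$, independent of $g$ and $n$, such that each of them restricts to a power $u^i$ with $|i|\leq M$. The other factors satisfy $\Delta(e_j,I)\leq2\theta(t_j-t_{j-1})$. The restrictions to $I$ commute, so we may collect the two kinds of factors and write
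$$g|_I=u^{a}u^{b},\qquad |a|\leq Mn,\qquad \Delta(u^b,I)\leq2\theta n.$$
Fix a fundamental interval $D$ for $u$. Since $u^b(I)=I$, the derivative of $u^b$ equals $1$ somewhere in $I$, and thus $|u^b(D)|\geq e^{-2\theta n}|D|$. The intervals $u^b(D)$ are pairwise disjoint, so at most $e^{2\theta n}/|D|$ values of $b$ can occur. Therefore $r_I(n)\leq(2Mn+1)e^{2\theta n}/|D|$. As $\theta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
For the first assertion we follow the counting scheme of \cite{J}. Fix $0<\eps\leq\eps_0$, and let $I_1,\ldots,I_k$ be the gaps of $\Omega_0$ of length at least $\eps$. Let $S\subset\Sc$ be $(n,\eps)$-separated.

We first bound $\#(S\cap J)$ for an arbitrary gap $J$ of $\Omega_0$. Each subarc of $J$ between consecutive points of $S\cap J$ is stretched to length at least $\eps$ by some $g\in B(n)$, and then $g(J)=I_i$ for some $i$. A given restriction $g|_J$ serves at most $1/\eps$ of these subarcs. If $f,g\in B(n)$ both send $J$ to $I_i$, then $gf^{-1}\in B(2n)$ preserves $I_i$. So at most $r_{I_i}(2n)$ restrictions correspond to the index $i$, and
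$$\#(S\cap J)\leq\rho(n):=1+\frac1\eps\sum_{i=1}^k r_{I_i}(2n).$$

Next, let $J_1,\ldots,J_t$ be the gaps meeting $S$, in cyclic order. Consider the initial endpoints of the gaps $J_{2j-1}$ for $1\leq j\leq\lfloor t/2\rfloor$. Any arc bounded by two of these points contains two points of $S$, and so it is $(n,\eps)$-long. By Lemma \ref{sep}, $\lfloor t/2\rfloor\leq s_{\Omega_0}(n,\eps)$. Altogether,
$$s_{\Sc}(n,\eps)\leq s_{\Omega_0}(n,\eps)+\big(2s_{\Omega_0}(n,\eps)+1\big)\rho(n).$$
By Lemma \ref{C1}, $\rho$ grows sub-exponentially. Hence $h_\Gamma(G\ac\Sc)\leq h_\Gamma(G\ac\Omega_0)$, and the reverse inequality holds because $\Omega_0\subset\Sc$.

For the second assertion, view the circle as $\mathbb{R}\cup\{\infty\}$. Let $f(x)=x+1$, and let $\phi$ be an increasing homeomorphism of $\mathbb{R}$ which commutes with $f$ and whose set of fixed points is $\mathbb{Z}$. Define $g=\phi^{2^{|j|}}$ on $[j,j+1]$ for each $j\in\mathbb{Z}$, and let $G$ be generated by $\Gamma=\{f^{\pm1},g^{\pm1}\}$.

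On each interval $(j,j+1)$, every element of $G$ agrees with some $f^a\phi^b$. It follows that $\Omega_0\subset\mathbb{Z}\cup\{\infty\}$. Since $g$ is the identity on this set, (\ref{upper}) applied to $\langle f\rangle$ gives $h_\Gamma(G\ac\Omega_0)=0$.

On the other hand, for $b_0,\ldots,b_{n-1}\in\{0,1\}$, the element
$$f^{-n}(fg^{b_{n-1}})\cdots(fg^{b_1})(fg^{b_0})\in B(3n)$$
agrees on $(0,1)$ with $\phi^r$, where $r=\sum_j b_j2^j$. Take $x\in(0,1)$, and let $\eps>0$ be the distance from $x$ to the rest of its $\phi$-orbit. The points $\phi^{-r}(x)$, $0\leq r<2^n$, are then $(3n,\eps)$-separated. Thus $h_\Gamma(G\ac\Sc)\geq\frac13\log2$.

Finally, every finitely generated group of orientation preserving circle homeomorphisms is topologically conjugate to a group of bi-Lipschitz homeomorphisms \cite[Th\'eor\`eme D]{DKN}. Such a conjugacy respects $\Omega_0$ and both entropies, which completes the proof.
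\end{proof}

This example is consistent with Theorem A. The nontrivial element $f^{-1}gfg^{-2}$ is the identity on $[0,\infty)$, so $\Omega=\Sc$. The example is close in spirit to the known Lipschitz actions having positive entropy but no resilient orbit (see the discussion in \cite{N}), and we claim no novelty for its mechanism.

\end{document}
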